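\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\widetilde{b}}
\DeclareMathOperator{\re}{Re}

\makeatletter
\def\keywords{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{A short proof of the lower bound for $p_c$ in range-$R$ bond percolation
in four, five and six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\keywords{AMS 2020 \emph{subject classification.} 60K35, 60G42.}
\keywords{\emph{Key words and phrases.} Spread-out percolation, critical probability,
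exploration martingale, bubble diagram.}

\begin{abstract}
We give a short proof of Hong's lower bound on the critical probability of range-$R$ bond
percolation in dimensions $d=4,5,6$. In $d=5,6$ it also raises the constant to the value
conjectured by van der Hofstad and Sakai. The proof explores one slightly subcritical cluster,
applies Parseval's identity to its indicator function, and passes to $p_c$ by the mean-field
bound on the expected cluster size.
\end{abstract}

\section{Introduction and the main result}\label{s1}

Fix integers $d\ge2$ and $R\ge1$. Join $x,y\in\Z^d$ by an edge, and write $x\sim y$, when
$0<\|x-y\|_\infty\le R$. Every vertex then has
\[
V=V(R)=(2R+1)^d-1
\]
neighbours. In range-$R$ bond percolation the edges are open independently with probability
$p$. (The papers \cite{FP16,Hong23} draw the same graph on $\Z^d/R$.) Let $\cC$ be the set of
vertices connected to $0$ by open paths, and let
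\[
p_c=p_c(R)=\inf\{p:\P_p(|\cC|=\infty)>0\}.
\]

Penrose \cite{Pen93} proved that $p_cV\to1$ as $R\to\infty$, and the rate of this convergence
depends on the dimension. For $d=2,3$, the difference $p_cV-1$ is of order $R^{1-d}$. The lower
bound is due to Frei and Perkins \cite{FP16} and the upper bound to Hong \cite{Hong21}. For
$d>6$, van der Hofstad and Sakai \cite{HS05} showed by the lace expansion that
$R^d(p_cV-1)$ converges to the constant $\tb_d$ defined below, and they conjectured the same
for $d=5,6$. For $d=4$, Perkins and Zheng conjectured that $p_cV-1$ is asymptotic to
$9\log R/(2\pi^2R^4)$, as reported in \cite{Hong23}.

To state the known lower bound in the intermediate dimensions, let $U_n$ be a sum of $n$
independent uniform points of $[-1,1]^d$, and put $u_n=\P(U_n\in[-1,1]^d)$. For $d\ge5$ set
\begin{equation}\label{e:const}
N_R=R^d,\qquad
b_d=2^{-d}\sum_{n\ge1}\Big\lfloor\frac{n+2}{2}\Big\rfloor u_n,\qquad
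\tb_d=2^{-d}\Big(u_1+\sum_{n\ge2}\frac{n+2}{2}\,u_n\Big).
\end{equation}
Comparing terms shows that $\tb_d>b_d$. For $d=4$ set $N_R=R^4/\log R$ and
$b_4=\tb_4=9/(2\pi^2)$. Hong \cite[Theorem~1.1]{Hong23} proved that if $4\le d\le6$ and
$\theta<b_d$, then $p_cV-1\ge\theta/N_R$ for all large $R$. The following theorem contains
that result.

\begin{theorem}\label{t:main}
Let $d\ge4$ and $\theta<\tb_d$. There is a constant $c(\theta)$ such that every integer
$R>c(\theta)$ satisfies
\[
p_c(R)V(R)-1\ \ge\
\begin{cases}
\theta R^{-4}\log R, & d=4,\\
\theta R^{-d}, & d\ge5.
\end{cases}
\]
Equivalently, $\liminf_{R\to\infty}N_R\,(p_cV-1)\ge\tb_d$.
\end{theorem}

\begin{remark}
(a) The improvement from $b_d$ to $\tb_d$ in $d=5,6$ is asked for in
\cite[Remark~1.2(b)]{Hong23}. It gives the lower half of the conjecture in \cite{HS05}. We
prove no upper bound on $p_c$.

(b) The proof in \cite{Hong23} couples an SIR epidemic with a self-avoiding branching random
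walk. It then estimates the collision term through three approximations, using sums over the
possible genealogies of three particles and a local central limit theorem. We need none of
these steps. Apart from textbook facts, we quote only the van den Berg--Kesten inequality and
Burkholder's inequality.
\end{remark}

Several of our ingredients come from earlier work. Lemma~\ref{l:AN} is the mean-field bound
of Aizenman and Newman \cite{AN84}. Counting open and closed edges of a cluster against their
means goes back to Aizenman, Kesten and Newman \cite{AKN87}. The decomposition of an infection
into a martingale and a collision term is used by Durrett and Perkins \cite{DP99} for the
contact process, and in \cite{FP16,Hong21,Hong23,Hong23b} for epidemics. Solving that
decomposition with the Green function is in the spirit of the Tanaka formula for
super-Brownian motion \cite{AL92}. The step that shortens the proof is to take the $\ell^2$
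norm of the solution. Since the solution is an indicator function, its squared norm is
just $|\cC|$. This relation forces the mean of the collision term to be large, and the
collisions never have to be counted.

\medskip
\noindent\textbf{Convention on Fourier transforms and constants.}
We write $\hat f(\xi)=\sum_x f(x)e^{i\xi\cdot x}$, and an integral sign without a differential
means the average over $\xi\in[-\pi,\pi]^d$. The letters $C,c$ stand for positive constants
that may vary between occurrences and do not depend on $R$ or on the parameter $\eps$ below.

\section{Proof of the lower bound}\label{s2}

\subsection{Reduction to a subcritical parameter}

Given $\eps\in(0,1)$, we work with
\[
\lambda=1-\eps,\qquad p=\lambda/V,\qquad \chi=\E_p|\cC|.
\]
Counting open paths from $0$ gives $\chi\le\sum_{n\ge0}\lambda^n=1/\eps$. Thus
\[
\rho:=1/\chi-\eps\ \ge\ 0 .
\]
The next lemma shows that $\rho$ is a lower bound for the quantity of interest,
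\[
\Delta:=p_cV-1 .
\]

\begin{lemma}[Aizenman--Newman]\label{l:AN}
We have $p_c\ge p+1/(V\chi)$, that is, $\Delta\ge\rho$.
\end{lemma}

\begin{proof}
Let $p<q<p+1/(V\chi)$. Give the edges independent uniform labels in $[0,1]$. Call an edge
\emph{old} if its label is at most $p$, and \emph{new} if its label lies in $(p,q]$.
Almost surely all clusters of old edges are finite. Hence an infinite self-avoiding path of
old and new edges starting at $v_0=0$ contains infinitely many new edges. Let
$(w_1,v_1),\dots,(w_n,v_n)$ be the first $n$ of them. For $1\le j\le n$ the vertices $v_{j-1}$
and $w_j$ are joined by a path of old edges, and these paths are edge-disjoint and avoid the
$n$ new edges.

The van den Berg--Kesten inequality \cite{BK85} says that the probability that given pairs of
vertices are joined by edge-disjoint open paths is at most the product of the individual
connection probabilities. Together with the independence of the labels, it bounds the
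probability that an infinite path exists by
\[
\sum_{w_1\sim v_1}\cdots\sum_{w_n\sim v_n}(q-p)^n\prod_{j=1}^n\P_p(v_{j-1}\leftrightarrow w_j)
=\big((q-p)V\chi\big)^n .
\]
This tends to $0$ as $n\to\infty$, so $q\le p_c$.
\end{proof}

\subsection{The random walk bubble}

Let $D(x)=V^{-1}1_{\{x\sim0\}}$, and let $D^{*n}$ be its $n$-fold convolution. The function
$\hat D$ is real, $|\hat D|\le1$, and $\int\hat D=D(0)=0$. Define
\[
g=(1-\lambda\hat D)^{-2},\qquad L=\int|\hat D|,\qquad \beta=\int g-1 .
\]
Expanding $g$ in powers of $\lambda\hat D$ gives
\begin{equation}\label{e:beta}
\beta=\sum_{n\ge2}(n+1)\lambda^nD^{*n}(0)=\int\big(g-1-2\lambda\hat D\big).
\end{equation}
The last integrand is nonnegative, because $(1-s)^{-2}\ge1+2s$ for $|s|<1$ by convexity.
Consequently
\begin{equation}\label{e:gL1}
\int|g-1|\ \le\ \beta+2L .
\end{equation}

The main estimate is the following inequality, which is not asymptotic.

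\begin{proposition}\label{p:main}
There is an absolute constant $C_0$ such that, for all $d\ge2$, $R\ge1$ and $\eps\in(0,1)$,
\begin{equation}\label{e:main}
2\Delta\ \ge\ (1-p-\eta)\,\beta-p-2\eta L,
\qquad\text{where }\ \eta=C_0\,(\Delta/\eps)^{2/3}.
\end{equation}
\end{proposition}

The quantities $L$ and $\beta$ involve only the random walk, and we estimate them as follows.

\begin{lemma}\label{l:rw}
{\rm(a)} For $R\ge2$ we have $L\le CR^{-d}(\log R)^d$.

{\rm(b)} If $d\ge4$ and $\eps=R^{-d}(\log R)^{3d}$, then
$\liminf_{R\to\infty}N_R\,(\beta-1/V)\ge2\tb_d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Proposition~\ref{p:main} and
Lemma~\ref{l:rw}]
Suppose that $\Delta<\theta/N_R$ along a sequence $R\to\infty$, and take
$\eps=R^{-d}(\log R)^{3d}$. Along this sequence $\Delta/\eps=O((\log R)^{1-3d})$, so
$\eta=O((\log R)^{2/3-2d})$. Thus $\eta\to0$, and $N_R\,\eta L\to0$ by
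Lemma~\ref{l:rw}(a). Since $p\le1/V$ and $N_R/V$ is bounded, \eqref{e:main} gives
\[
2N_R\Delta\ \ge\ (1-o(1))\,N_R\,(\beta-1/V)-o(1).
\]
Lemma~\ref{l:rw}(b) now yields $\theta\ge\tb_d$, a contradiction.
\end{proof}

We prove Proposition~\ref{p:main} in Section~\ref{s3} and Lemma~\ref{l:rw} in
Section~\ref{s4}.

\section{Moment bounds for the exploration martingale}\label{s3}

\subsection{The martingale and the collision term}

We reveal $\cC$ by an epidemic that examines one edge at a time. At the start only $0$ is
infected. Infected vertices take one turn each, in the order in which they were infected.
During its turn a vertex \emph{tests}, in a fixed order, each edge leading to a neighbour that
has not yet been infected. That neighbour is the \emph{target} of the test, and it becomes
infected if the edge is open. The process ends after $T\le V|\cC|$ tests, and the vertices
ever infected are exactly those of $\cC$.

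Let $y_j$ be the target of the $j$-th test, and let $\omega_j\in\{0,1\}$ indicate whether the
tested edge is open. The outcomes of the first $j-1$ tests determine whether $T\ge j$ and, if
so, which edge is tested next. No edge is tested twice. Hence, given these outcomes, $\omega_j$
is Bernoulli with parameter $p$ on $\{T\ge j\}$.

Let $t(y)$ be the number of tests with target $y$. Define two random, finitely supported
functions on $\Z^d$, the \emph{martingale term} and the \emph{collision term}:
\[
M=1_{\cC}-p\,t,\qquad K=\lambda D*1_{\cC}-p\,t .
\]
Observe that $\lambda D*1_\cC(y)$ is $p$ times the number of neighbours of $y$ in $\cC$, and
each of these neighbours tests $y$ at most once. Therefore
\begin{equation}\label{e:three}
M\le1,\qquad K\ge0,\qquad 1_\cC-\lambda D*1_\cC=M-K .
\end{equation}
Put $\kappa=\sum_yK(y)$. Summing the identity in \eqref{e:three} over $\Z^d$ gives
\begin{equation}\label{e:mass}
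\hat M(0)=\kappa+\eps|\cC| .
\end{equation}
In particular, both $\kappa$ and $\eps|\cC|$ lie between $0$ and $\hat M(0)$.

\begin{lemma}\label{l:mom}
We have $\E\kappa=\rho\chi$. Moreover, there is an absolute constant $C$ such that, for every
$\xi$,
\[
(1-p)\chi\le\E|\hat M(\xi)|^2\le\chi,\qquad \E|\hat M(\xi)|^4\le C\chi\,\eps^{-2}.
\]
\end{lemma}

\begin{proof}
Each vertex of $\cC\setminus\{0\}$ is the target of exactly one successful test, and there are
no other successful tests. So
\[
\hat M(\xi)=1+\sum_{j=1}^T(\omega_j-p)\,e^{i\xi\cdot y_j}.
\]
This is the final value of a martingale, which is bounded in $L^2$ because
$\E T\le V\chi<\infty$. Hence
\[
\E\hat M(\xi)=1,\qquad \E|\hat M(\xi)|^2=1+p(1-p)\,\E T .
\]
Taking expectations in \eqref{e:mass} gives $\E\kappa=1-\eps\chi=\rho\chi$. Taking expectations
in $\hat M(0)=|\cC|-pT$ gives $p\,\E T=\chi-1$. Thus
$\E|\hat M(\xi)|^2=1+(1-p)(\chi-1)$, which lies between $(1-p)\chi$ and $\chi$.

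Burkholder's inequality \cite{Bur66} states that a real martingale $(X_n)_{n\ge0}$ satisfies
\[
\sup_n\E X_n^4\le C\,\E\Big[\Big(X_0^2+\sum_{n\ge1}(X_n-X_{n-1})^2\Big)^2\Big]
\]
with an absolute constant $C$. We apply it to the real and imaginary parts of our martingale.
For each of them the quantity in parentheses is at most
\[
1+\sum_{j=1}^T(\omega_j-p)^2\ \le\ 1+\sum_{j=1}^T\omega_j+p^2T\ \le\ 2|\cC| .
\]
By Fatou's lemma and \eqref{e:mass}, it follows that
\[
\E|\hat M(\xi)|^4\le C\,\E|\cC|^2\le C\eps^{-2}\,\E\big[\hat M(0)^2\big]\le C\chi\,\eps^{-2}.
\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

By \eqref{e:three}, the Fourier transform of $1_\cC$ is $(\hat M-\hat K)/(1-\lambda\hat D)$.
Parseval's identity gives
\[
|\cC|=\sum_y1_\cC(y)^2=\int g\,|\hat M-\hat K|^2
\ \ge\ \int g\,|\hat M|^2-2\re\int g\,\hat M\,\overline{\hat K}.
\]
In the last integral write $g=1+(g-1)$. Since $M\le1$ and $K\ge0$, we have
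$\int\hat M\,\overline{\hat K}=\sum_yM(y)K(y)\le\kappa$ and $|\hat K|\le\kappa$. Therefore,
almost surely,
\begin{equation}\label{e:path}
|\cC|\ \ge\ \int g\,|\hat M|^2-2\kappa-2\int|g-1|\,\kappa\,|\hat M| .
\end{equation}
To estimate the last term, note that $\kappa\le\kappa^{2/3}\hat M(0)^{1/3}$ by \eqref{e:mass}.
H\"older's inequality with exponents $3/2$, $12$, $4$ and Lemma~\ref{l:mom} then give, for
every $\xi$,
\begin{align*}
\E\big[\kappa\,|\hat M(\xi)|\big]
&\le(\E\kappa)^{2/3}\,\big(\E[\hat M(0)^4]\big)^{1/12}\,\big(\E|\hat M(\xi)|^4\big)^{1/4}\\
&\le C(\rho\chi)^{2/3}(\chi\,\eps^{-2})^{1/3}=C\chi\,(\rho/\eps)^{2/3}.
\end{align*}
Take expectations in \eqref{e:path} and divide by $\chi$. Using Lemma~\ref{l:mom}, the identity
$\int g=1+\beta$ and the bound \eqref{e:gL1}, we obtain
\[
1\ \ge\ (1-p)(1+\beta)-2\rho-C_0\,(\rho/\eps)^{2/3}(\beta+2L)
\]
with an absolute constant $C_0$. By Lemma~\ref{l:AN} we may replace $\rho$ by $\Delta$, and
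rearranging gives \eqref{e:main}. \qed

\section{Convergence of the constant}\label{s4}

\begin{proof}[Proof of Lemma~\ref{l:rw}]
(a) We have $V\hat D(\xi)=\prod_{j=1}^dF(\xi_j)-1$, where
\[
F(s)=\sum_{m=-R}^Re^{ims}=\frac{\sin((R+\frac12)s)}{\sin(s/2)} .
\]
On $[-\pi,\pi]$ this function satisfies $|F(s)|\le\min(2R+1,\pi/|s|)$. So
$\int_{-\pi}^{\pi}|F(s)|\,ds\le C\log R$, and (a) follows.

\medskip
(b) \emph{The case $d\ge5$.} Let $S_n$ be a sum of $n$ independent steps with law $D$. Then
$VD^{*(n+1)}(0)=\P(S_n\sim0)$. For fixed $n\ge1$, the vector $S_n/R$ converges in law to $U_n$,
which has a density, so $\P(S_n\sim0)\to u_n$. Since $\lambda\to1$, Fatou's lemma applied to
the series in \eqref{e:beta} gives
\[
\liminf_{R\to\infty}\,(V\beta-1)\ \ge\ \sum_{n\ge1}(n+2)u_n-1=2^{d+1}\,\tb_d .
\]
The equality follows from \eqref{e:const} and $u_1=1$. As $N_R/V\to2^{-d}$, this is the claim.

\medskip
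\emph{The case $d=4$.} Let $\sigma^2=\sum_xx_1^2D(x)$, so that $\sigma^2/R^2\to1/3$. The
inequality $1-\cos s\le s^2/2$ and the symmetry of $D$ give
$1-\lambda\hat D(\xi)\le\eps+\sigma^2|\xi|^2/2$. The integrand in \eqref{e:beta} is
nonnegative and is at least $g-3$. So, for any $r\le\pi$ and in any dimension,
\begin{equation}\label{e:ball}
\beta\ \ge\ \int_{|\xi|\le r}\Big[\big(\eps+\sigma^2|\xi|^2/2\big)^{-2}-3\Big]
\frac{d\xi}{(2\pi)^d}.
\end{equation}
Take $d=4$ and $r=1/R$. The unit sphere in four dimensions has area $2\pi^2$, so the
substitution $s=\sigma^2|\xi|^2/2$ turns \eqref{e:ball} into
\[
\beta\ \ge\ \frac1{4\pi^2\sigma^4}\int_0^{\sigma^2/(2R^2)}\frac{s\,ds}{(\eps+s)^2}-CR^{-4}
\ =\ \frac{\log(1/\eps)}{4\pi^2\sigma^4}+O(R^{-4}).
\]
Now $\log(1/\eps)/\log R\to4$, $\sigma^4/R^4\to1/9$ and $N_R/V\to0$. Hence
\[
\liminf_{R\to\infty}N_R\,(\beta-1/V)\ \ge\ \frac{9}{\pi^2}=2\tb_4 . \qedhere
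\]
\end{proof}

\begin{remark}
Proposition~\ref{p:main} also recovers, for large $R$, the bound $\Delta\ge cR^{1-d}$ of Frei
and Perkins \cite{FP16} in $d=2,3$. Take $\eps=R^{1-d}$. Since $\sigma\le R$, the choice
$r=\sqrt\eps/R$ in \eqref{e:ball} gives $\beta\ge cR^{-d}\eps^{d/2-2}=c\,\eps$, while $p$ and
$L$ are $o(\eps)$. If $\eta\ge1/4$, then $\Delta\ge c\,\eps$ by the definition of $\eta$. If
$\eta<1/4$, then \eqref{e:main} gives $2\Delta\ge\beta/2-p-L\ge c\,\eps$.
\end{remark}

\end{document}
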